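\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{A Short Proof of the Classification of Characters of Inductive Limits of Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dudko and Medynets proved that if the full group of a Bratteli diagram is simple and has finitely many ergodic measures $\mu_1,\ldots,\mu_k$, then its indecomposable characters have the form $\chi(g)=\mu_1(\Fix(g))^{\alpha_1}\cdots\mu_k(\Fix(g))^{\alpha_k}$ with $\alpha_i\in\{0,1,\ldots,\infty\}$. We give a short and self-contained proof. Two dimension counts for finite groups show that, on each level of the diagram, a character is, up to signs, the probability of fixing a random set of paths. The formula follows by compactness, and the exponents are integers because they count paths. The argument needs neither the simplicity of the group nor the finiteness of the set of ergodic measures, so it also gives the recent extension of the theorem to all simple Bratteli diagrams.
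\end{abstract}

\noindent{\small MSC: 20C32, 20B27, 37B05.}

\section{Introduction}

The indecomposable characters of a countable group parametrize its factor representations of finite type. For the group of finitary permutations of $\mathbb N$ they were found by Thoma \cite{Thoma}, and Vershik and Kerov \cite{VK} recovered them as limits of characters of finite symmetric groups.

When finite permutation groups are embedded into one another diagonally, the answer is expressed through fixed points. Results of this kind were obtained by Leinen and Puglisi \cite{LP} for diagonal limits of alternating groups (see also Thomas \cite{Thomas}), by Goryachko and Petrov \cite{GP} for the rational permutations of an interval, by Dudko \cite{D} for $\varinjlim S(2^n)$, and by Nessonov and Ngo \cite{NN} for all the diagonal limits $\varinjlim S(n_1\cdots n_j)$.

Dudko and Medynets \cite{DM} considered block diagonal limits of \emph{products} of symmetric groups. Such a limit is the full group $G$ of a Bratteli diagram, and it acts on the path space $X$ of the diagram. We keep the standing assumptions of \cite{DM}: \emph{$X$ is a Cantor set and the action of $G$ is minimal}, that is, the diagram is simple. Put $\Fix(g)=\{x\in X: gx=x\}$ and $\supp(g)=X\setminus\Fix(g)$. Our purpose is to give a simple proof of the main result of \cite{DM} (Theorems 1.2 and 5.6 in the arXiv version).

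\begin{theorem}[Dudko and Medynets]\label{ThmMain}
Suppose that $(X,G)$ has finitely many ergodic measures $\mu_1,\ldots,\mu_k$, and let $\chi$ be an indecomposable character of $G$. If $G$ is simple, or if $\chi$ is continuous in the uniform topology, then for some $\alpha_1,\ldots,\alpha_k\in\{0,1,\ldots,\infty\}$
$$\chi(g)=\mu_1(\Fix(g))^{\alpha_1}\cdots\mu_k(\Fix(g))^{\alpha_k},\qquad g\in G.$$
\end{theorem}

Here $0^0=1^\infty=1$ and $t^\infty=0$ for $t<1$. An infinite exponent gives the \emph{regular} character, which vanishes off the identity. Our argument proves the following stronger statement with no extra work.

\begin{theorem}\label{ThmGeneral}
Let $G$ be the full group of any simple Bratteli diagram with Cantor path space. An indecomposable character $\chi$ of $G$ is either regular or of the form
\begin{equation}\label{EqFormula}
\chi(g)=\rho(g)\,\lambda_1(\Fix(g))\cdots\lambda_r(\Fix(g)),
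\end{equation}
where $r\geq0$, the $\lambda_i$ are ergodic measures, not necessarily distinct, and $\rho:G\to\{\pm1\}$ is a homomorphism.
\end{theorem}

This statement is also due to Dudko and Medynets. They conjectured it in \cite{DM} and proved it in the recent preprint \cite{DM26}, which in addition covers topological full groups of minimal homeomorphisms. We do not consider those groups. Our contribution is the proof.

Both earlier proofs express $\chi(g)$ as the trace of a projection attached to $\supp(g)$, and then study this trace as a function of the measures of $\supp(g)$. In \cite{DM} the first step rests on special sequences of involutions and approximate conjugacies. The second uses the comparison lemma of Glasner and Weiss \cite{GW} to show that the function is well defined and continuous. The function is then shown to be multiplicative, and Cauchy's equation gives real exponents. Their integrality is a separate result, taken from \cite{D}. In \cite{DM26} the first step goes through an automatic continuity theorem. In the second, the Riesz theorem produces a measure on the closure of the set of ergodic measures, which is then shown to be finitely supported with integer weights.

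We use the same projections. The two identities that we need (Proposition \ref{PropProjections}) are variants of those in \cite{DM,DM26}, but here each of them follows from a dimension count in a finite group. We then dispense with the second step. The projections attached to the cylinder sets of one level commute, and diagonalizing them simultaneously writes $\chi$ on that level as an average of permutation characters twisted by signs (Proposition \ref{PropMixture}). These are ratios of binomial coefficients, whose limits are immediate. No theory of von Neumann algebras and no Young diagrams are involved.

Several other ideas are borrowed. The passage to the limit is the approximation principle of Vershik and Kerov \cite{VK}, applied to permutation characters instead of irreducible ones. The alternative between boundedly and unboundedly many paths has a counterpart in the theory of invariant random subgroups of these groups, see \cite{DM19} and the appendix of Zheng's paper \cite{Z}. Spectral analysis of commuting limit operators is familiar from Okounkov's proof of Thoma's theorem \cite{O}. The trace computation in Lemma \ref{LemPermuted} is the classical one for wreath products \cite[Section 4.3]{JK}.

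\bigskip
Section \ref{SecPrelim} sets up the notation. Section \ref{SecFinite} contains the estimates for finite groups, and Section \ref{SecProj} applies them to the projections. Theorems \ref{ThmMain} and \ref{ThmGeneral} are proved in Section \ref{SecFormula}. For completeness, Section \ref{SecConverse} proves the converse, namely that all the listed characters are indecomposable.

\section{Preliminaries}\label{SecPrelim}

\subsection{Bratteli diagrams and full groups}

A \emph{Bratteli diagram} is a graph whose vertices are divided into finite levels $V_0=\{v_0\},V_1,V_2,\ldots$, with finitely many edges from each level to the next one and no other edges. Every vertex has an outgoing edge, and every vertex other than $v_0$ has an incoming edge. Let $X$ be the space of infinite paths from $v_0$. A path of length $n$ from $v_0$ defines the \emph{cylinder} of all its infinite continuations. These cylinders form a clopen partition $\Xi_n$ of $X$. For $v\in V_n$, let $M_v\subset\Xi_n$ consist of the cylinders whose defining path ends at $v$, and put $h_v=|M_v|$. We write $S(M)$ and $\Alt(M)$ for the symmetric and alternating groups of a finite set $M$.

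\begin{definition}
The group $G_n=\prod_{v\in V_n}S(M_v)$ acts on $X$ by replacing the first $n$ edges of a path and keeping the others. The increasing union $G=\bigcup_nG_n$ is the \emph{full group} of the diagram.
\end{definition}

If $g\in G_n$ and $C\in\Xi_n$, then $C\subset\Fix(g)$ when $gC=C$, and $C\subset\supp(g)$ otherwise.

Let $A\subset X$ be clopen, and let $n$ be so large that $A$ is a union of members of $\Xi_n$. For $v\in V_n$ put $A_v=\{C\in M_v:C\subset A\}$. The group of elements of $G_n$ supported in $A$ and its commutator subgroup are
$$G_n(A)=\prod_{v\in V_n}S(A_v),\qquad G_n'(A)=\prod_{v\in V_n}\Alt(A_v).$$
Both increase with $n$.

All measures are Borel probability measures, and ergodic measures are understood to be $G$-invariant. The \emph{uniform topology} on $G$ is given by the metric $\sup_\mu\mu(\supp(g_1^{-1}g_2))$, where $\mu$ runs over the ergodic measures. For each $v\in V_n$ choose an infinite path through $v$, and let $\nu_v$ be the uniform measure on its $G_n$-orbit. This measure is $G_n$-invariant, and $\nu_v(A)=|A_v|/h_v$ for $A$ as above.

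\begin{lemma}\label{LemMinimal}
Let $A\neq\emptyset$ be clopen. There is $\delta>0$ such that, for all large $n$, every $G_n$-invariant measure gives $A$ mass at least $\delta$. Moreover, $\min_{v\in V_n}|A_v|\to\infty$ as $n\to\infty$. In particular, $\min_{v\in V_n}h_v\to\infty$.
\end{lemma}
\begin{proof}
By minimality and compactness, finitely many translates $g_1A,\ldots,g_lA$ cover $X$. Take $\delta=1/l$ and any $n$ with $g_1,\ldots,g_l\in G_n$. Applied to $\nu_v$, this shows that $A_v\neq\emptyset$ for all $v\in V_n$ when $n$ is large. The second claim follows, since $A$ contains arbitrarily many disjoint non-empty clopen sets.
\end{proof}

\subsection{Characters}

\begin{definition}
A \emph{character} of a group is a positive-definite function $\chi$ that is constant on conjugacy classes and has $\chi(1)=1$. It is \emph{indecomposable} if it is an extreme point of the convex set of all characters.
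\end{definition}

We extend characters and representations linearly to the group algebra, and use three standard facts.
\begin{itemize}
\item[(C1)] For every character $\chi$ there are a unitary representation $\pi$ and a unit vector $\xi$ with $\chi(g)=(\pi(g)\xi,\xi)$ (the GNS construction).
\item[(C2)] Every character of a finite group is a convex combination of the normalized traces $\tr_W=\Tr_W/\dim W$ of its irreducible representations $W$.
\item[(C3)] The indicator function of a subgroup is positive-definite. Positive-definiteness is preserved by averages, by pointwise limits, and by multiplication by a homomorphism into $\{\pm1\}$.
\end{itemize}
The product $\prod_i\lambda_i(\Fix(g))$ is the average, with respect to $\lambda_1\times\cdots\times\lambda_r$, of the indicator functions of the stabilizers of points of $X^r$. Hence (\ref{EqFormula}) defines a character for any $G$-invariant measures $\lambda_i$, ergodic or not.

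For a finite group $Y$ put $e_Y=|Y|^{-1}\sum_{y\in Y}y$. In a unitary representation, $e_Y$ acts as the orthogonal projection onto the $Y$-fixed vectors.

\section{Algebraic Properties of Alternating Groups}\label{SecFinite}

Both estimates of this section come from the fact that alternating groups have no small representations. A crude bound is enough.

\begin{lemma}\label{LemDegree}
If $N\geq5$ and $\Alt(N)$ acts non-trivially on a complex vector space of dimension $d$, then $d\geq N/5$.
\end{lemma}
\begin{proof}
The action is faithful because $\Alt(N)$ is simple. Disjoint $3$-cycles generate a subgroup $(\mathbb Z/3)^{\lfloor N/3\rfloor}$, which in some basis acts by diagonal matrices with cube roots of unity on the diagonal. There are $3^d$ such matrices, so $d\geq\lfloor N/3\rfloor\geq N/5$.
\end{proof}

\begin{lemma}\label{LemTwoBlocks}
Let $L=L_1\sqcup L_2$ have $N\geq5$ elements, and let $Y=\Alt(L_1)\times\Alt(L_2)$. If $W$ is an irreducible representation of $S(L)$ on which $\Alt(L)$ acts non-trivially, then $\tr_W(e_Y)\leq20/\sqrt N$.
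\end{lemma}
\begin{proof}
The double coset of $s\in S(L)$ with respect to $S(L_1)\times S(L_2)$ is determined by $|sL_1\cap L_2|$, so there are at most $N$ such double cosets. Since $Y$ has index at most $4$ in $S(L_1)\times S(L_2)$, it has at most $16N$ double cosets in $S(L)$. Thus the algebra $e_Y\mathbb C[S(L)]e_Y$ has dimension at most $16N$. By irreducibility it maps onto $\End(e_YW)$, whence $\dim e_YW\leq4\sqrt N$. Finally, $\dim W\geq N/5$ by Lemma \ref{LemDegree}.
\end{proof}

\begin{lemma}\label{LemPermuted}
Let $F$ be a finite group with a subgroup $Y=\prod_{j\in J}\Alt(N_j)$, where all $N_j\geq N\geq5$. Suppose that $g\in F$ normalizes $Y$ and permutes its coordinates by a permutation $\sigma$ of $J$ without fixed points, that is, $N_{\sigma j}=N_j$ and $(gyg^{-1})_{\sigma j}=y_j$. Then every character $\chi$ of $F$ satisfies
$$|\chi(g)-\chi(ge_Y)|\leq\sqrt{5/N}.$$
\end{lemma}
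\begin{proof}
By (C2) we may assume that $\chi=\tr_W$ for a unitary representation $W$. Decompose $W$ into $Y$-isotypic components $U\otimes Z_U$, where $U=\bigotimes_jU_j$ is an irreducible representation of $Y$ and $Z_U$ is the multiplicity space. The element $g$ permutes the components and preserves the trivial one, $e_YW$. Hence $\Tr_W(g)-\Tr_W(ge_Y)$ is the sum of the traces of $g$ on the non-trivial components that it preserves.

Consider such a component. Then $U_{\sigma j}\cong U_j$, and we may take $U_{\sigma j}=U_j$. Let $T$ be the operator on $U$ that moves the $j$-th tensor factor to the place $\sigma j$. Conjugation by $T\otimes I$ and conjugation by $g$ agree on $Y$, so by Schur's lemma $g$ acts on $U\otimes Z_U$ as $T\otimes z$ with $z$ unitary.

The operator $T$ permutes a product basis of $U$. It fixes exactly the basis vectors whose indices are constant along the cycles of $\sigma$. All cycles have length at least two, so $0\leq\Tr T\leq\sqrt{\dim U}$. Since $\dim U\geq N/5$ by Lemma \ref{LemDegree},
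$$|\Tr(T\otimes z)|\leq\sqrt{\dim U}\,\dim Z_U\leq\sqrt{5/N}\,\dim(U\otimes Z_U).$$
Sum over the components and divide by $\dim W$.
\end{proof}

\section{Orthogonal Projections}\label{SecProj}

In this section $\chi$ is an arbitrary character of $G$, and $\pi$ and $\xi$ are as in (C1).

\begin{definition}
For a clopen set $A$ and large $m$, put $e_m^A=e_{G_m'(A)}$. The projections $\pi(e_m^A)$ decrease with $m$. Their strong limit $P^A$ is the orthogonal projection onto the vectors fixed by all the groups $G_m'(A)$. In particular, $P^\emptyset=I$.
\end{definition}

We have $\pi(g)P^A\pi(g)^{-1}=P^{gA}$ for $g\in G$. So $P^A$ commutes with $\pi(g)$ whenever $g$ is supported outside $A$, and therefore with $P^B$ whenever $A\cap B=\emptyset$.

\begin{proposition}\label{PropProjections}
(1) If $A$ and $B$ are disjoint clopen sets, then $P^AP^B\xi=P^{A\cup B}\xi$.

(2) If $g\in G_n$ and $C_1,\ldots,C_l$ are the members of $\Xi_n$ moved by $g$, then
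$$\chi(g)=(\pi(g)P^{C_1}\cdots P^{C_l}\xi,\xi).$$
\end{proposition}
\begin{proof}
(1) We may assume that $A\neq\emptyset$. The element $q_m=e_m^Ae_m^B-e_m^{A\cup B}$ is a self-adjoint idempotent, so $\|\pi(q_m)\xi\|^2=\chi(q_m)$. We must show that this tends to zero.

Let $m$ be large, and let $W=\bigotimes_vW_v$ be an irreducible representation of $G_m(A\cup B)=\prod_{v\in V_m}S(A_v\sqcup B_v)$. If $G_m'(A\cup B)$ acts trivially on $W$, then $\tr_W(q_m)=0$. Otherwise Lemma \ref{LemTwoBlocks} applies to at least one $W_v$, and
$$\tr_W(q_m)\leq\tr_W(e_m^Ae_m^B)=\prod_{v\in V_m}\tr_{W_v}\big(e_{\Alt(A_v)\times\Alt(B_v)}\big)\leq\frac{20}{\sqrt{\min_{v\in V_m}|A_v|}},$$
because all the factors lie in $[0,1]$. By (C2) the same bound holds for $\chi(q_m)$, and it tends to zero by Lemma \ref{LemMinimal}.

(2) For $m>n$ put
$$Y=\prod_{i=1}^lG_m'(C_i)=\prod_{i=1}^l\prod_{w\in V_m}\Alt\big((C_i)_w\big).$$
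For $C\in M_v$, identify $C_w$ with the set of paths from $v$ to $w$. Since $g$ changes only the first $n$ edges, conjugation by $g$ carries the coordinate $(C_i,w)$ of $Y$ identically to the coordinate $(gC_i,w)\neq(C_i,w)$. Lemmas \ref{LemPermuted} and \ref{LemMinimal} give $\chi(g\,e_m^{C_1}\cdots e_m^{C_l})\to\chi(g)$ as $m\to\infty$, which is the claim.
\end{proof}

\begin{remark}
Together the two parts give $\chi(g)=(\pi(g)P^{\supp(g)}\xi,\xi)$. If $G$ is simple, then $G=\bigcup_mG_m'(X)$, so an element supported in $A$ lies in $G_m'(X)\cap G_m(A)=G_m'(A)$ for large $m$. In that case $\chi(g)=(P^{\supp(g)}\xi,\xi)$, which is the trace formula of \cite[Theorem 1.1]{DM}.
\end{remark}

For $K\subset\Xi_n$, let $S_K$ be the subgroup of $G_n$ that fixes every member of $K$, and put
$$\psi_K(g)=\frac1{|G_n|}\sum_{s\in G_n}1_{S_K}(sgs^{-1}),\qquad g\in G_n.$$
This is a character of $G_n$. It is the probability that $g$ fixes every member of a random translate of $K$. The next proposition is the key step.

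\begin{proposition}\label{PropMixture}
The restriction of $\chi$ to $G_n$ is a convex combination of characters $\varepsilon\psi_K$, where $K\subset\Xi_n$ and $\varepsilon:G_n\to\{\pm1\}$ is a homomorphism.
\end{proposition}
\begin{proof}
The projections $P^C$, $C\in\Xi_n$, commute. Hence the operators
$$Q_K=\prod_{C\in K}(I-P^C)\prod_{C\in\Xi_n\setminus K}P^C,\qquad K\subset\Xi_n,$$
are mutually orthogonal projections with sum $I$, and $Q_K$ commutes with $\pi(S_K)$. Put $\xi_K=Q_K\xi$. The product $P^{C_1}\cdots P^{C_l}$ in Proposition \ref{PropProjections}(2) is the sum of the $Q_K$ over the sets $K$ that contain no $C_i$, that is, over those with $g\in S_K$. Therefore
$$\chi(g)=\sum_K1_{S_K}(g)\,(\pi(g)\xi_K,\xi_K),\qquad g\in G_n.$$

Fix $K$, and let $A$ be the union of the cylinders in $\Xi_n\setminus K$, so that $S_K=G_n(A)$. By Proposition \ref{PropProjections}(1),
$$\xi_K=\prod_{C\in K}(I-P^C)\,P^A\xi.$$
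This vector is fixed by $G_n'(A)$. On the space of such vectors $S_K$ acts through the Abelian group $\prod_vS(A_v)/\Alt(A_v)$. So $\xi_K$ is an orthogonal sum of vectors $\xi_{K,\varepsilon}$ on which $S_K$ acts by homomorphisms $\varepsilon:S_K\to\{\pm1\}$. Each $\varepsilon$ is the product of the signs at some of the vertices $v$, and the same product extends it to $G_n$. We obtain
$$\chi(g)=\sum_{K,\varepsilon}\|\xi_{K,\varepsilon}\|^2\,\varepsilon(g)1_{S_K}(g),\qquad\sum_{K,\varepsilon}\|\xi_{K,\varepsilon}\|^2=1.$$
It remains to average over the conjugates of $g$ in $G_n$.
\end{proof}

\section{Formula for the Character}\label{SecFormula}

We first compute $\psi_K$. For $K\subset\Xi_n$ and $g\in G_n$, put $k_v=|K\cap M_v|$, and let $f_v=h_v\nu_v(\Fix(g))$ be the number of members of $M_v$ fixed by $g$. A random translate of $K$ consists of independent uniformly distributed $k_v$-element subsets of the sets $M_v$, so
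$$\psi_K(g)=\prod_{v\in V_n}\binom{f_v}{k_v}\Big/\binom{h_v}{k_v}=\prod_{v\in V_n}\prod_{i=0}^{k_v-1}\frac{f_v-i}{h_v-i}.$$
Since $0\leq\frac fh-\frac{f-i}{h-i}\leq\frac i{h-i}$ for $0\leq f\leq h$ and $0\leq i<h$, we get
\begin{equation}\label{EqUpper}
0\leq\psi_K(g)\leq\prod_{v\in V_n}\nu_v(\Fix(g))^{k_v},
\end{equation}
and, if $|K|$ stays bounded as $n\to\infty$,
\begin{equation}\label{EqAsymptotic}
\psi_K(g)=\prod_{v\in V_n}\nu_v(\Fix(g))^{k_v}+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmGeneral}]
(1) We claim that $\chi$ is a pointwise limit
\begin{equation}\label{EqLimit}
\lim_{j\to\infty}\varepsilon_j\psi_{K_j},\qquad K_j\subset\Xi_{n_j},\quad n_j\to\infty.
\end{equation}
Extend the functions $\varepsilon\psi_K$ by zero outside $G_n$, and regard them as points of the compact metrizable space $[-1,1]^G$. Proposition \ref{PropMixture} gives a measure $p_n$ on these finitely many points with $\chi(g)=\int\omega(g)\,dp_n(\omega)$ for $g\in G_n$. Let $p$ be a weak limit of a subsequence of $(p_n)$. Then $\chi(g)=\int\omega(g)\,dp(\omega)$ for all $g\in G$.

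Every neighbourhood of a point of the support of $p$ has positive $p_n$-measure for infinitely many $n$. So each such point is a limit (\ref{EqLimit}), and in particular a character of $G$. Since $\chi$ is indecomposable, the average of $\omega$ over any set of positive $p$-measure equals $\chi$. Hence $p$ is the point mass at $\chi$, and the claim follows.

(2) Suppose that $|K_j|$ is unbounded. For $g\neq1$, apply Lemma \ref{LemMinimal} to $\supp(g)$. By (\ref{EqUpper}) we have $0\leq\psi_{K_j}(g)\leq(1-\delta)^{|K_j|}$ for large $j$, so $\chi(g)=0$. Thus $\chi$ is regular.

Otherwise, pass to a subsequence on which $|K_j|=r$ is constant. List the members of $K_j$, and let $v_{j,1},\ldots,v_{j,r}\in V_{n_j}$ be their end vertices. Along a further subsequence, $\varepsilon_j$ converges pointwise to a homomorphism $\rho:G\to\{\pm1\}$, and each $\nu_{v_{j,i}}$ converges weakly to a measure $\lambda_i$. This measure is $G$-invariant because $\nu_{v_{j,i}}$ is $G_{n_j}$-invariant. As $\Fix(g)$ is clopen, (\ref{EqAsymptotic}) gives (\ref{EqFormula}).

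(3) It remains to see that each $\lambda_i$, say $\lambda_1$, is ergodic. Suppose that $\lambda_1=t\lambda'+(1-t)\lambda''$, with $0<t<1$ and $G$-invariant $\lambda',\lambda''$. Substituting this into (\ref{EqFormula}) writes $\chi$ as a convex combination of two characters, and both must equal $\chi$. By Lemma \ref{LemMinimal}, the other factors in (\ref{EqFormula}) are non-zero unless $\Fix(g)=\emptyset$. Hence $\lambda'(\Fix(g))=\lambda_1(\Fix(g))$ for all $g$. For the transposition of two cylinders $C,C'\in M_v$ this reads $1-2\lambda'(C)=1-2\lambda_1(C)$. Every sufficiently deep cylinder occurs here as $C$, so $\lambda'=\lambda_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
If $\chi$ is regular, take all $\alpha_i=\infty$. This gives the right formula, since $\mu_i(\Fix(g))<1$ for $g\neq1$ by Lemma \ref{LemMinimal}. Otherwise $\chi$ has the form (\ref{EqFormula}). Let $\alpha_i$ be the number of occurrences of $\mu_i$ among $\lambda_1,\ldots,\lambda_r$. We only need to show that $\rho=1$.

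Suppose that $\rho\neq1$. Its kernel has index two in the infinite group $G$, so $G$ is not simple. Also, since $G_n$ is generated by transpositions, for every large $n$ there are $v\in V_n$ and a transposition $t_n\in S(M_v)$ with $\rho(t_n)=-1$. Every $G$-invariant measure gives $\supp(t_n)$ mass at most $2/h_v$. Thus $t_n\to1$ in the uniform topology while $\chi(t_n)\to-1$, so $\chi$ is not continuous either. This contradicts the hypothesis.
\end{proof}

\section{Indecomposability of the Characters}\label{SecConverse}

The converse of Theorem \ref{ThmGeneral} is also known \cite{DM,DM26}. We deduce it from (\ref{EqAsymptotic}) and the classical functional equation for irreducible characters.

\begin{proposition}
The regular character and the characters (\ref{EqFormula}) with ergodic $\lambda_1,\ldots,\lambda_r$ are indecomposable.
\end{proposition}
\begin{proof}
Multiplication by $\rho$ is an affine bijection of the set of characters, so we may assume that $\rho=1$. Fix $g\in G$. For a character $\omega$ and large $n$ put
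$$a_n(\omega)=\frac1{|G_n|}\sum_{s\in G_n}\omega(g^{-1}sgs^{-1}).$$
By Schur's lemma, $a_n(\tr_W)=|\tr_W(g)|^2$ for an irreducible representation $W$ of $G_n$. So $a_n(\omega)\geq|\omega(g)|^2$ by (C2) and convexity. It suffices to prove that $a_n(\chi)\to\chi(g)^2$. Indeed, a decomposition $\chi=t\omega_1+(1-t)\omega_2$ with $0<t<1$ then gives $\chi(g)^2\geq t|\omega_1(g)|^2+(1-t)|\omega_2(g)|^2$, and strict convexity forces $\omega_1(g)=\omega_2(g)$.

Let $s$ be uniformly distributed in $G_n$, and let $v_n(x)\in V_n$ be the vertex visited by a path $x$. If $gx\neq x$, then
\begin{equation}\label{EqMoved}
\mathrm{Prob}(sgs^{-1}x=gx)\leq\frac1{h_{v_n(x)}-1}\to0,
\end{equation}
because all the points of $G_nx\setminus\{x\}$ are equally likely values of $sgs^{-1}x$. This settles the case of the regular character.

For the character (\ref{EqFormula}),
$$a_n(\chi)=\int_{X^r}\mathrm{Prob}\big(sgs^{-1}x_i=gx_i\mbox{ for all }i\big)\,d\lambda_1(x_1)\cdots d\lambda_r(x_r).$$
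Outside $\Fix(g)^r$ the integrand tends to zero by (\ref{EqMoved}). On $\Fix(g)^r$ it equals $\psi_K(g)$, where $K\subset\Xi_n$ consists of the cylinders containing $x_1,\ldots,x_r$. All orbits are infinite, so the $\lambda_i$ have no atoms, and almost surely $|K|=r$ for large $n$. By (\ref{EqAsymptotic}), the integrand is then $\prod_i\nu_{v_n(x_i)}(\Fix(g))+o(1)$.

The $i$-th factor is the average of $1_{\Fix(g)}$ over $G_nx_i$. By the reverse martingale theorem and ergodicity, it tends to $\lambda_i(\Fix(g))$ for $\lambda_i$-almost every $x_i$. So the integrand tends to $\chi(g)$ almost everywhere on $\Fix(g)^r$, a set of measure $\chi(g)$. Dominated convergence gives $a_n(\chi)\to\chi(g)^2$.
\end{proof}

\end{document}
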